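\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Perfect sampling of Ising spin glasses\\ beyond tree uniqueness in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bounding chain for Ising spin glasses whose envelope is a Euclidean ball of auxiliary Gaussian fields.
On Erd\H{o}s-R\'enyi graphs $\mathcal G(n,d/n)$ with Gaussian or $\pm1$ couplings and large $d$, it coalesces in $O(\log n)$ steps for $\beta\le(1-\varepsilon)/(4\sqrt d)$, in any external field. Coupling from the past then returns an exact sample in expected time $O(n\log^4 n)$.
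The block bounding chain of P\'eron and Budzynski~\cite{PB} was proved to coalesce for $\beta$ of order $1/d$. At $\beta$ of order $1/\sqrt d$, the previous bounds were $n^{2+O(1/\sqrt d)}$ for exact sampling and $n^{1+O(1/\sqrt d)}$ for approximate sampling.
The same chain samples exactly, in near-linear time, every Ising model whose interaction matrix has spectral width bounded away from one from below. This includes the Sherrington-Kirkpatrick model at $\beta<1/4$.
\end{abstract}

\section{Introduction}

An Ising model on a set $V$ of $n$ sites is given by a symmetric matrix $J$ and a field $h\in\R^V$, through the Gibbs measure
\begin{equation}\label{eq:gibbs}
\mu_{J,h}(\sigma)\propto\exp\Big(\tfrac12\,\sigma^{\top}J\sigma+h\cdot\sigma\Big),\qquad \sigma\in\Omega=\{+1,-1\}^V .
\end{equation}
In a diluted spin glass, $J_{uv}=\beta g_{uv}$ on the edges of a random graph $G\sim\mathcal G(n,d/n)$ and $J_{uv}=0$ elsewhere. The $g_{uv}$ are i.i.d., either standard Gaussian or uniform in $\{+1,-1\}$.

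Two scales of inverse temperature matter when $d$ is large. Tree uniqueness holds while $d\,\E\tanh(\beta|g|)<1$, so it ends at $\beta$ of order $1/d$. The reconstruction threshold $d\,\E\tanh^2(\beta g)=1$ lies at $\beta\simeq1/\sqrt d$. Between the two, correlations decay only in a mean-square sense. Glauber dynamics is nevertheless known to mix rapidly up to a constant multiple of $1/\sqrt d$~\cite{LMRW,EZ26}.

Coupling From The Past (CFTP)~\cite{PW} produces exact samples, provided that one can certify that all trajectories of a chain have merged. Bounding chains~\cite{HN,Huber} supply such a certificate. P\'eron and Budzynski~\cite{PB} built one for the Gaussian diluted spin glass at large $d$ and $\beta\le(1-\varepsilon)\sqrt{\pi/2}/d$. They proved that it coalesces in $O(n\log n)$ block updates, each costing $O(n)$ operations. (The parameter $\beta$ in their theorem is twice ours.) Their simulations indicate that coupled Glauber trajectories drift apart above tree uniqueness, and at every $\beta>0$ in the Sherrington-Kirkpatrick (SK) model. They ask whether some other coupling can make bounding chains efficient in these regimes.

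\subsection{Results}

We answer this question positively. Running times count operations on real numbers, as specified in Section~\ref{sec:cftp}.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $d_0(\varepsilon)$ such that the following holds for all fixed $d\ge d_0$ and
\[
0<\beta\le\frac{1-\varepsilon}{4\sqrt d}.
\]
Let $J$ be the interaction matrix of the diluted spin glass on $\mathcal G(n,d/n)$, with Gaussian or $\pm1$ couplings. With probability $1-o(1)$ over $J$, for every $h\in\R^V$, the bounding chain of Section~\ref{sec:bc} built on the blocks of Section~\ref{sec:blocks} coalesces in $O(\log n)$ steps with high probability. Its CFTP implementation returns an exact sample from $\mu_{J,h}$ in expected time $O(n\log^4n)$, including the construction of the blocks.
\end{theorem}

The range of $\beta$ is larger than in~\cite{PB} by a factor of order $\sqrt d$, and the bound on the running time drops from $O(n^2\log n)$ to $O(n\log^4 n)$. The construction also applies to deterministic and dense interactions.

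\begin{theorem}\label{thm:spectral}
Fix $\delta>0$. Let $J$ have $m$ non-zero entries, and suppose we are given $c\in\R$ such that $\delta I\preceq J+cI\preceq(1-\delta)I$. For every $h$, CFTP returns an exact sample from $\mu_{J,h}$ in expected time $O_\delta(m\log^2n+n\log^3n)$.

In particular, for fixed $\beta<1/4$ and with probability $1-o(1)$ over the couplings $J_{uv}\sim\mathcal N(0,\beta^2/n)$, the SK model can be sampled exactly in expected time $O(n^2\log^2n)$.
\end{theorem}

The hypothesis amounts to $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-2\delta$. The constant $1$ cannot be raised, since approximate sampling is NP-hard in the worst case for any larger spectral width~\cite{GKK}.

The gain comes from the choice of variables. A small change in the local field of a discrete spin flips it with a probability proportional to that change. Disagreements are then governed by the sums $\sum_u|J_{uv}|$, which are of order $\beta d$. We evolve a continuous field instead. Its perturbations add up with their signs, so they are governed by an operator norm of order $\beta\sqrt d$. All trajectories stay in a ball whose radius decays geometrically, and they merge when the field is rounded to spins. Section~\ref{sec:general} develops this argument. Section~\ref{sec:sparse} deals with the high degrees and strong couplings of $\mathcal G(n,d/n)$, without any loss in the constant $1/4$.

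\subsection{Related works}

For diluted spin glasses, the proof in~\cite{PB} adapts the path coupling of Efthymiou and Zampetakis~\cite{EZ24}. Liu, Mohanty, Rajaraman and Wu~\cite{LMRW} proved rapid mixing for $\pm1$ couplings and $\beta<0.18/\sqrt d$. Efthymiou and Zampetakis~\cite{EZ26} then obtained the mixing time $n^{1+O(1/\sqrt d)}$ for Gaussian couplings and $\beta\le1/(4\sqrt d)$.\footnote{This is the range given in the abstract and the discussion of~\cite{EZ26}. The condition displayed with their main theorem, $d\,\E\tanh^2(\beta g)\le1/4$, would correspond to $\beta\lesssim1/(2\sqrt d)$. The comparison of running times is the same under either reading.}
Combined with the reduction of G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP}, this gives an exact sampler with expected time $n^{2+O(1/\sqrt d)}$ for bounded fields. To our knowledge these are the best previous bounds in this regime, and Theorem~\ref{thm:main} improves on both in running time. Glauber dynamics cannot match it, since it needs $n\exp(\Omega(\sqrt{\log n}))$ steps with Gaussian couplings~\cite{EZ26}. Other recent fast exact samplers assume tree uniqueness or coupling independence~\cite{Marg,Local}.

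For the SK model, rapid mixing is now known for $\beta<1/2$~\cite{Wang}, and a spectral gap for all $\beta<1$ in zero field~\cite{OAI}. Through~\cite{GLMP}, these results give exact samplers that use $O(n^2)$ Glauber updates, hence $O(n^3)$ operations. Theorem~\ref{thm:spectral} covers a smaller range of $\beta$, in time nearly linear in the size of the input.

Several of our ingredients are known. Bauerschmidt and Bodineau~\cite{BB} observed that the Hubbard-Stratonovich field is strongly log-concave under the spectral condition. Approximate samplers under this condition appear in~\cite{EKZ,AJKPV,KLR,CLYZ}. The transition kernel of our field dynamics is a proximal sampler~\cite{LST}, whose contraction in Wasserstein distance is studied in~\cite{CCSW}. We implement half of it by stochastic localization~\cite{Eldan,EM}, in the spirit of the Lipschitz transport of Kim and Milman~\cite{KM}. Refining a numerical approximation until a discrete outcome is determined is a standard device of exact simulation, see for instance~\cite{BPR}. The separation of the graph into a bulk and a near-forest comes from~\cite{LMRW}, and our path weights are modelled on those of~\cite{EZ24,EZ26}.

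Our contributions are a coupling that contracts all trajectories at once and can be evaluated in near-linear time, the resulting bounding chain, and the covariance estimate of Section~\ref{sec:sparse}.

\section{Definitions}

\subsection{Model}

We write $\mu=\mu_{J,h}$, and note that the diagonal of $J$ does not affect~\eqref{eq:gibbs}. Norms are Euclidean or operator norms. For $S\subseteq V$, we write $x_S$ for the restriction of a vector and $J_S$ for the principal submatrix. Both are extended by zeros when needed.

\paragraph{\it Splitting.}
Let $W\subseteq V$ and let $K$ be a symmetric matrix indexed by $W$. Let $F$ be the graph on $V$ whose edges are the non-zero off-diagonal entries of $J-K$. We call its connected components \emph{blocks}. For $x\in\R^W$, set
\[
\nu_x=\mu_{J-K,\,h+x},\qquad C(x)=\Cov_{\nu_x}(\sigma_W).
\]

\begin{definition}\label{def:split}
For $\delta\in(0,1)$, the pair $(W,K)$ is a $\delta$-splitting of $\mu$ if
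\begin{enumerate}
\item $\delta I\preceq K\preceq I$;
\item every block contains at most one cycle;
\item $C(x)\preceq K^{-1}-\delta I$ for every $x\in\R^W$.
\end{enumerate}
\end{definition}

The measure $\nu_x$ is a product over blocks. Hence $C(x)$ is block diagonal, and its part on a block $B$ depends only on $x_{B\cap W}$. A one-site marginal in $B$, possibly conditioned on other spins, is computed in $O(|B|)$ operations by Belief Propagation, after summing over one spin of the cycle. Differentiating in $x$ gives cumulants of the spins, so
\begin{equation}\label{eq:cumulants}
\partial_j\,\nu_x(\sigma_i=+1)=\tfrac12C_{ij}(x),\qquad |C_{ij}(x)|\le1,\qquad|\partial_lC_{ij}(x)|\le2 .
\end{equation}

\paragraph{\it Auxiliary field.}
Let $\sigma\sim\mu$, let $Z$ be an independent standard Gaussian vector in $\R^W$, and set
\begin{equation}\label{eq:HS}
X=K\sigma_W+K^{1/2}Z .
\end{equation}
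The joint density of $(\sigma,X)$ is proportional to
\[
\exp\Big(\tfrac12\sigma^\top(J-K)\sigma+h\cdot\sigma+x\cdot\sigma_W-\tfrac12x^\top K^{-1}x\Big).
\]
Thus $\sigma$ has law $\nu_x$ given $X=x$. We denote the law of $X$ by $\pi$.

\subsection{Perfect sampling algorithms}\label{sec:cftp}

\paragraph{\it Coupling from the past.}
Let $\Psi_1,\Psi_2,\dots$ be i.i.d.\ random maps from $\Omega$ to itself that preserve $\mu$. Suppose that a test, applied to a single map, succeeds with positive probability and only if that map is constant. Let $\tau$ be the first index at which it succeeds, and let $\sigma^*$ be the value of $\Psi_\tau$. CFTP returns
\begin{equation}\label{eq:cftp}
\Psi_1\circ\dots\circ\Psi_{\tau-1}(\sigma^*).
\end{equation}
This configuration has law $\mu$~\cite{PW}. Indeed, if $\sigma\sim\mu$ is independent of the maps, then $\Psi_1\circ\dots\circ\Psi_t(\sigma)$ has law $\mu$, and it equals~\eqref{eq:cftp} as soon as $t\ge\tau$.

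\paragraph{\it Computation time.}
We charge one unit for an arithmetic operation or a comparison on real numbers, for an evaluation of $\exp$, $\log$, a square root or the Gaussian distribution function $\Phi$, and for drawing a uniform or Gaussian variable. Matrix functions and roots of equations are only approximated. The bounding chain accounts for these errors, so they introduce no bias.

\section{Rapid coalescence under a spectral condition}\label{sec:general}

In this section we fix a $\delta$-splitting and a constant $a\ge1$, and we assume that $n\ge n_0(\delta,a)$. We set
\[
\eta=\frac{\delta^3}{14},\qquad\kappa=\frac{\eta\delta}2,\qquad\Lambda=\sqrt{2(a+7)\log n},\qquad T=\Big\lceil\frac{(a+3)\log n}{\kappa}\Big\rceil .
\]
For each block $B$, let $N_B=\lceil c_0|B|^4\Lambda^2/\eta\rceil$ and $s_B=\eta/N_B$, where $c_0$ is a large absolute constant.

\subsection{Field dynamics}

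\paragraph{\it Single-site update.}
Let $i\in B\cap W$, and write $s=s_B$ and $p=\nu_x(\sigma_i=+1)$. Given a standard Gaussian $Z$, the update at $i$ replaces $x_i$ by $x_i+z$, where $z$ is the unique solution of
\begin{equation}\label{eq:quantile}
p\,\Phi\Big(\frac{z-s}{\sqrt s}\Big)+(1-p)\,\Phi\Big(\frac{z+s}{\sqrt s}\Big)=\Phi(Z).
\end{equation}
Thus $z$ has law $p\,\mathcal N(s,s)+(1-p)\,\mathcal N(-s,s)$, and $|z-\sqrt sZ|\le s$ whatever $x$ is.

Let $\varphi$ be the density of $\mathcal N(0,s)$. Implicit differentiation of~\eqref{eq:quantile}, together with~\eqref{eq:cumulants}, gives
\begin{equation}\label{eq:deriv}
\partial_jz=s\,\alpha\,C_{ij}(x),\qquad
\alpha=\frac{\frac1{2s}\int_{z-s}^{z+s}\varphi(t)\,dt}{p\,\varphi(z-s)+(1-p)\,\varphi(z+s)},\qquad|\log\alpha|\le2|z|+s .
\end{equation}
The last bound holds because $\log\varphi$ varies by at most $2|z|+s$ on $[z-s,z+s]$.

\paragraph{\it One step.}
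A \emph{sweep} of $B$ updates the sites of $B\cap W$ once each, in a fixed order and with fresh Gaussians. A \emph{step} $\Theta:\R^W\to\R^W$ first performs $N_B$ sweeps of every block $B$, which turns $x$ into some $x'$. It then returns
\begin{equation}\label{eq:linear}
\Theta(x)=Mx'+(\eta M)^{1/2}Z',\qquad M=K(K+\eta I)^{-1},
\end{equation}
where $Z'$ is a fresh standard Gaussian vector. All starting points share the same Gaussians.

\begin{lemma}\label{lem:stat}
The random map $\Theta$ preserves $\pi$.
\end{lemma}

\paragraph{\it Proof.}
Take $(\sigma,X)$ as in~\eqref{eq:HS}. Consider the process in which each update at $i$ adds $s\sigma_i+\sqrt s\tilde Z$ to the field, with fresh Gaussians $\tilde Z$ and the same hidden $\sigma$ throughout. The likelihood of an increment $z$ depends on $\sigma$ only through the factor $e^{z\sigma_i}$. By induction, given the history of the field, $\sigma$ has law $\nu_x$, where $x$ is the current field. The next increment therefore has the law prescribed by~\eqref{eq:quantile}. So the sweeps produce a field distributed as
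\[
X'=X+\eta\sigma_W+\sqrt\eta\,Z'',
\]
with $Z''$ an independent standard Gaussian vector.

Given $\sigma$, the pair $(X,X')$ is Gaussian. Its means are $K\sigma_W$ and $(K+\eta I)\sigma_W$, and $\Cov(X)=\Cov(X,X')=K$, $\Cov(X')=K+\eta I$. It follows that $X$ has law $\mathcal N(MX',\eta M)$ given $(X',\sigma)$. This law does not involve $\sigma$, so~\eqref{eq:linear} resamples $X$ given $X'$.
\hfill$\square$

\begin{lemma}\label{lem:contr}
If all Gaussians used in the sweeps are at most $\Lambda$ in absolute value, then
\[
\|\Theta(x)-\Theta(y)\|\le(1-\kappa)\|x-y\|\qquad\text{for all }x,y\in\R^W.
\]
\end{lemma}

\paragraph{\it Proof.}
The map $\Theta$ is continuously differentiable, so it suffices to bound its Jacobian.

\paragraph{\it Step 1. One sweep.}
Fix a block $B$ and write $k=|B|$, $s=s_B$. Every increment satisfies $|z|\le\zeta:=2\Lambda\sqrt s$. The choice of $N_B$ gives
\[
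k^2\zeta\le2\eta/\sqrt{c_0},\qquad sk^3\le\eta/c_0 .
\]
In particular $\alpha=1+O(\zeta)$ and $\alpha\le2$ in~\eqref{eq:deriv}.

Consider a sweep started at $x$. The field moves by at most $k\zeta$ in $\ell^1$ norm, so by~\eqref{eq:cumulants} each entry of $C$ moves by at most $2k\zeta$. The Jacobian of the update at $i$ is $I+H_i$, where only row $i$ of $H_i$ is non-zero. The entries of this row are $s\,(C_{ij}(x)+O(k\zeta))$, and $\|H_i\|\le2s\sqrt k$. Multiplying these at most $k$ matrices, the Jacobian of the sweep on $B\cap W$ equals
\[
I+s\,C(x)+O(sk^2\zeta)+O(s^2k^3)=I+s\,(C(x)+E),\qquad\|E\|\le\eta,
\]
when $c_0$ is large enough.

\paragraph{\it Step 2. All sweeps.}
By Definition~\ref{def:split}, $\|C(x)\|\le1/\delta$. Let $u=\eta(1/\delta+\eta)$, so that $u\le2\eta/\delta\le1$. Expanding the product over the $N_B$ sweeps of each block, the Jacobian of $x\mapsto x'$ is
\[
I+\eta\bar C+E',\qquad\|E'\|\le\eta^2+(e^u-1-u)\le5\eta^2/\delta^2 .
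\]
Here $\bar C$ is block diagonal, and its part on $B$ is the average of $C$ over the starting points of the sweeps of $B$.

For $t\in[0,1)$, let $x(t)$ be the field that agrees on each $B$ with its value after $\lfloor tN_B\rfloor$ sweeps. Then $\bar C=\int_0^1C(x(t))\,dt$. Therefore $0\preceq\bar C\preceq K^{-1}-\delta I$.

\paragraph{\it Step 3. Contraction inequality.}
Since $M=(I+\eta K^{-1})^{-1}$, we have
\[
\|M\|\le1,\qquad \|M-I\|\le\eta/\delta,\qquad\|M-I+\eta K^{-1}\|\le\eta^2/\delta^2 .
\]
The Jacobian of $\Theta$ is thus
\[
M(I+\eta\bar C+E')=I-\eta(K^{-1}-\bar C)+E'',\qquad\|E''\|\le7\eta^2/\delta^2=\eta\delta/2 .
\]
The symmetric matrix $K^{-1}-\bar C$ has its spectrum in $[\delta,1/\delta]$, and $\eta\le\delta$. So the Jacobian has norm at most $1-\eta\delta+\eta\delta/2=1-\kappa$.
\hfill$\square$

\subsection{Bounding chain algorithm}\label{sec:bc}

\paragraph{\it The random map.}
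We define $\Psi:\Omega\to\Omega$ in three stages, using the same randomness for every input $\sigma$.
\begin{enumerate}
\item Set $x_0=K\sigma_W+K^{1/2}Z_0$.
\item Set $x_t=\Theta_t(x_{t-1})$ for $t=1,\dots,T$, with independent steps $\Theta_t$.
\item Round $x=x_T$ to spins. Visit the sites in a fixed order, and give $v$ the spin $+1$ if and only if $U_v\le q_v(x)$. Here the $U_v$ are independent and uniform in $[0,1]$, and $q_v(x)$ is the probability of $\sigma_v=+1$ under $\nu_x$ given the spins already chosen.
\end{enumerate}
The rounding samples from $\nu_x$. By~\eqref{eq:HS} and Lemma~\ref{lem:stat}, $\Psi$ preserves $\mu$.

The map uses at most $(T+1)(n+\sum_BN_B|B|)\le n^6$ Gaussian variables. We call it \emph{regular} if all of them are at most $\Lambda$ in absolute value. For an irregular map, the bounding chain reports failure.

\paragraph{\it The envelope.}
Let $\epsilon_0=\kappa n^{-a-3}$. The state $Y_t$ of the bounding chain is the ball with centre $\hat x_t$ and radius $r_t$. The centres are computed so that
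\[
\|\hat x_0-K^{1/2}Z_0\|\le\epsilon_0,\qquad\|\hat x_t-\Theta_t(\hat x_{t-1})\|\le\epsilon_0 ,
\]
as described in Appendix~\ref{app:cost}. The radii are
\[
r_0=\sqrt n+\epsilon_0,\qquad r_t=(1-\kappa)r_{t-1}+\epsilon_0 .
\]
We have $\|K\sigma_W\|\le\sqrt n$. For a regular map, Lemma~\ref{lem:contr} then shows by induction that $x_t\in Y_t$ for all $t\le T$ and all inputs $\sigma\in\Omega$.

\paragraph{\it Coalescence test.}
For a ball with centre $\hat x$ and radius $r$, round $\hat x$ and check that
\begin{equation}\label{eq:test}
|U_v-q_v(\hat x)|>\sqrt n\,r\qquad\text{for all }v\in V .
\end{equation}
For fixed earlier spins, the partial derivatives of $q_v$ are at most $1/2$ in absolute value. So $q_v$ differs from $q_v(\hat x)$ by at most $\sqrt n\,r/2$ on the ball. If~\eqref{eq:test} holds, induction on $v$ shows that all points of the ball round to the same configuration.

Suppose that $\hat x$ is a function of the Gaussians only. Then $U_v$ is independent of $q_v(\hat x)$, so
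\begin{equation}\label{eq:testfail}
\Prob[\text{the test fails}\mid\text{Gaussians}]\le2n^{3/2}r .
\end{equation}
We say that the bounding chain \emph{coalesces} if the map is regular and $Y_T$ passes the test. In that case $\Psi$ is constant and its value has been computed.

\subsection{Rapid coalescence}

\begin{theorem}\label{thm:general}
Let $(W,K)$ be a given $\delta$-splitting of $\mu$, where $K$ has $m$ non-zero entries. The bounding chain coalesces after $T=O(\log n)$ steps with probability at least $1-n^{-a}$. If $a$ is a large enough absolute constant, CFTP returns an exact sample from $\mu$ in expected time
\begin{equation}\label{eq:time}
O_\delta\Big(m\log^2n+\log^3n\sum_B|B|^7\Big).
\end{equation}
\end{theorem}

\paragraph{\it Proof.}
The map is irregular with probability at most $2n^6e^{-\Lambda^2/2}=2n^{-a-1}$. Moreover,
\[
r_T\le e^{-\kappa T}r_0+\epsilon_0/\kappa\le3n^{-a-5/2}.
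\]
By~\eqref{eq:testfail}, the bounding chain fails with probability at most $8n^{-a-1}\le n^{-a}$.

Appendix~\ref{app:cost} establishes two facts.
\begin{enumerate}
\item[(i)] One run of the bounding chain takes time~\eqref{eq:time}.
\item[(ii)] For any fixed $\sigma$, the value $\Psi(\sigma)$ can be computed exactly, whether or not $\Psi$ is regular. The time this takes has second moment at most $n^{c_1}$, where $c_1$ is an absolute constant.
\end{enumerate}
By (ii) we can evaluate~\eqref{eq:cftp}, so the output is exact. Since $\E\tau\le2$, the runs of the bounding chain have expected cost~\eqref{eq:time}.

The map $\Psi_i$ has to be evaluated only if the first $i$ runs fail. Its input is then a function of $\Psi_{i+1},\Psi_{i+2},\dots$, which are independent of the first $i$ maps. By the Cauchy-Schwarz inequality, the expected total cost of these evaluations is at most
\[
\sum_{i\ge1}n^{-a(i-1)}\,(n^{c_1}n^{-a})^{1/2},
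\]
which is $O(1)$ for $a\ge c_1$.
\hfill$\square$

\paragraph{\it Proof of Theorem~\ref{thm:spectral}.}
Take $W=V$ and $K=J+cI$. All blocks are single sites, so $C(x)\preceq I$, while $K^{-1}\succeq(1+\delta)I$. This is a $\delta$-splitting, and Theorem~\ref{thm:general} applies. For the SK model, $\|J\|\to2\beta$ in probability, so we may take $c=1/2$ and $\delta=1/4-\beta$.
\hfill$\square$

\section{Rapid coalescence beyond the uniqueness threshold}\label{sec:sparse}

For the diluted spin glass $\|J\|$ diverges with $n$, so Theorem~\ref{thm:spectral} does not apply. We remove the auxiliary field around the vertices responsible for this divergence, and keep their interactions inside blocks.

Throughout this section, $\beta\le(1-\varepsilon)/(4\sqrt d)$, $d$ is large in terms of $\varepsilon$, and
\[
\gamma=d^{-1/4},\qquad\delta=\varepsilon/4,\qquad\theta_e=\tanh|J_e| .
\]
The letters $c,c'$ denote positive absolute constants, which may change from line to line. Paths are self-avoiding, and their length is their number of edges.

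\subsection{Block partition}\label{sec:blocks}

\paragraph{\it Vertex weight.}
A vertex $v$ is \emph{light} if $\sum_{e\ni v}g_e^2\le(1+\gamma)d$ and $|g_e|\le d^{1/4}$ for all $e\ni v$. Otherwise it is \emph{heavy}. Every edge at a light vertex has $|J_e|\le\gamma/4$. We set
\[
\omega(v)=\begin{cases}0&\text{if $v$ is light},\\ \lceil6\log(15\max(d,\deg v))\rceil&\text{if $v$ is heavy},\end{cases}
\]
and $\omega(D)=\sum_{v\in D}\omega(v)$ for $D\subseteq V$.

\paragraph{\it Dense paths.}
A path, possibly reduced to one vertex, is \emph{dense} if its weight is at least its number of vertices. We partition $V$ into three sets:
\begin{itemize}
\item[--] $U$ is the set of endpoints of dense paths;
\item[--] $P$ is the set of vertices outside $U$ with a neighbour in $U$;
\item[--] $W$ is the set of remaining vertices.
\end{itemize}
Let $S=P\cup W$. Every heavy vertex lies in $U$, so all vertices of $S$ are light. We choose
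\begin{equation}\label{eq:K}
K=\tfrac12I+J_W .
\end{equation}
Then $F$ consists of the edges of $G$ that meet $U\cup P$.

Let $(v_0,\dots,v_j)$ be a shortest dense path starting at $v_0\in U$. None of its proper initial segments is dense. Subtracting their weights from the total shows that
\begin{equation}\label{eq:suffix}
(v_i,\dots,v_j)\text{ is dense for every }i\le j .
\end{equation}
In particular, the whole path lies in $U$, and $v_j$ is heavy.

\begin{lemma}\label{lem:paths}
Let $r=\sqrt{0.08}$. For every $w\in V$ and $j\ge0$,
\[
\sum_{\Gamma}\ \prod_{e\in\Gamma}\theta_e^2\le r^{2j},
\]
where $\Gamma$ ranges over the paths of length $j$ from $w$ to a vertex of $S$. There is no such path if $j<\omega(w)$.
\end{lemma}

\paragraph{\it Proof.}
Let $A(v)=\sum_{e\ni v}\theta_e^2$. For light $v$ we have $A(v)\le(1+\gamma)/16\le1/15$, and for heavy $v$ we have $A(v)\le\deg v$. In both cases $A(v)\le\frac1{15}(6/5)^{\omega(v)}$.

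A path $(w=v_0,\dots,v_j)$ ending in $S$ is not dense, so its weight is at most $j$. This proves the last claim, and gives $\prod_{i<j}A(v_i)\le(6/75)^j=r^{2j}$. Finally,
\[
\prod_{i<j}\frac{\theta^2_{v_iv_{i+1}}}{A(v_i)}
\]
is the probability that a random walk from $w$ with edge weights $\theta_e^2$ follows this path. These probabilities sum to at most one.
\hfill$\square$

\begin{lemma}\label{lem:blocks}
With probability $1-o(1)$, every block contains at most one cycle and $\sum_B|B|^7\le n\log n$. On this event the blocks can be computed in time $O(n\log n)$.
\end{lemma}

\paragraph{\it Proof.}
Let $B_v$ be the block of $v$, and let $\ell(v)$ be the largest distance in $F$ from $v$ to a vertex of $B_v$.

\paragraph{\it Step 1. A long block contains a set of large weight.}
Suppose that $\ell(v)=\ell\ge1$, and take a geodesic $(v=v_0,\dots,v_\ell)$ of $F$. Each $v_i$ is joined to $U$ by a path of $F$ of length at most two. Let $R_i$ be the vertex set of this path together with a shortest dense path from its end. By~\eqref{eq:suffix}, $R_i$ is connected in $F$. It contains a heavy vertex, so
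\[
|R_i|\le\omega(R_i)+2\le2\,\omega(R_i).
\]

As in Vitali's covering lemma, examine the sets $R_i$ by decreasing size, and keep those that are disjoint from all sets kept before. Every $R_j$ meets a kept set $R_i$ with $|R_i|\ge|R_j|$. Since our path is a geodesic, this forces $|i-j|\le2|R_i|-2$. Hence $\ell+1\le4\sum_{\rm kept}|R_i|$.

Let $D$ be the union of the geodesic and the kept sets. It is connected, it contains $v$, and
\begin{equation}\label{eq:witness}
\ell+1\le|D|\le5\sum_{\rm kept}|R_i|\le10\,\omega(D).
\end{equation}

\paragraph{\it Step 2. Such sets are unlikely.}
Fix a tree $\mathcal T$ on $t\ge2$ vertices of $V$, and condition on its edges being present in $G$. Let $k_u\ge1$ be the degree of $u$ in $\mathcal T$, and let $\lambda=1020\log d$. We claim that
\begin{equation}\label{eq:mgf}
\E\big[e^{2\lambda\omega(u)}\mid\mathcal T\big]\le e^{k_u}.
\end{equation}
The degree of $u$ is dominated by $k_u+\mathrm{Bin}(n,d/n)$, and this binomial has $L^p$ norm at most $d+p$ for integer $p$. Taking $p=\lceil24\lambda\rceil$ gives
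\begin{equation}\label{eq:crude}
\E\big[e^{4\lambda\omega(u)}\mid\mathcal T\big]\le\exp\big(c\log d\,\log(k_u+d)\big).
\end{equation}
For $k_u>\sqrt d$ and large $d$, this already implies~\eqref{eq:mgf}.

Suppose now that $k_u\le\sqrt d$. For small $y>0$ we have $\E e^{yg^2}\le1+y+cy^2$, so
\[
\Prob\Big[\sum_{e\ni u}g_e^2>(1+\gamma)d\ \Big|\ \mathcal T\Big]\le\exp\big(-y\gamma d+yk_u+2cdy^2\big).
\]
With $y$ a small multiple of $\gamma$, this is at most $e^{-c'\gamma^2d}=e^{-c'\sqrt d}$. Also, some edge at $u$ has $|g_e|>d^{1/4}$ with probability at most $4d\,e^{-\sqrt d/2}$. So $u$ is heavy with probability at most $e^{-c'\sqrt d}$. By~\eqref{eq:crude} and Cauchy-Schwarz, the left side of~\eqref{eq:mgf} is at most $1+\exp(c\log^2d-c'\sqrt d)\le2$. This proves the claim.

Given $\mathcal T$, the variables attached to distinct pairs of vertices are independent, and each of them affects at most two weights $\omega(u)$. In this situation, Finner's inequality~\cite{Finner} states that $\E\prod_uf_u\le\prod_u(\E f_u^2)^{1/2}$ for non-negative functions $f_u$ of $\omega(u)$. Since $\sum_uk_u<2t$, we obtain
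\[
\Prob[\omega(\mathcal T)\ge t/10\mid\mathcal T]\le e^{-\lambda t/10}e^{t}=e^td^{-102t}.
\]
The expected number of subtrees of $G$ with $t$ vertices that contain $v$ is
\[
\binom{n-1}{t-1}t^{t-2}(d/n)^{t-1}\le(ed)^t .
\]
Applying this to a spanning tree of the set $D$ in~\eqref{eq:witness}, we find for all $\ell\ge1$
\begin{equation}\label{eq:tail}
\Prob[\ell(v)\ge\ell]\le\sum_{t>\ell}(e^2d^{-101})^t\le d^{-100\ell}.
\end{equation}

\paragraph{\it Step 3. Sizes and cycles.}
The ball of radius $\ell$ around $v$ in $G$ is dominated by a branching process with offspring law $\mathrm{Bin}(n,d/n)$. By Minkowski's inequality, its size has $L^{12}$ norm at most $\sum_{j\le\ell}(d+12)^j\le(2d)^\ell$. Cauchy-Schwarz and~\eqref{eq:tail} give
\[
\E|B_v|^6\le1+\sum_{\ell\ge1}(2d)^{6\ell}d^{-50\ell}\le2 .
\]
Since $\sum_B|B|^7=\sum_v|B_v|^6$, Markov's inequality gives the bound on the sizes.

Let $\ell_*=\lceil\log n/(50\log d)\rceil$. By~\eqref{eq:tail}, $\max_v\ell(v)\le\ell_*$ with probability at least $1-1/n$. If a block then has two cycles, a breadth-first search tree and two further edges yield a connected subgraph with $t\le4\ell_*+1$ vertices and $t+1$ edges. The expected number of such subgraphs in $G$ is at most
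\[
\sum_{t\le4\ell_*+1}\frac{t^2(ed)^{t+1}}n=o(1).
\]

\paragraph{\it Step 4. Computation.}
The graph has $O(n)$ edges with high probability. From each heavy vertex, enumerate by depth-first search the paths all of whose initial segments are dense. These paths stay in $U$, and by~\eqref{eq:suffix} they cover $U$. A block $B$ contains at most $2|B|^2$ paths, and it contains all neighbours of its vertices in $U$. The search therefore costs $O(\sum_B|B|^3)$, after which $P$, $W$ and the blocks are found in linear time.
\hfill$\square$

\subsection{Couplings between light vertices}

\begin{lemma}\label{lem:norm}
With probability $1-o(1)$, $\|J_S\|\le\frac12-\delta$.
\end{lemma}

\paragraph{\it Proof.}
We use two results of Benaych-Georges, Bordenave and Knowles~\cite[Theorem 2.5 and Lemma 4.1]{BBK}. Let $H$ be a real symmetric $n\times n$ matrix, and let $\mathsf B_{(i,j),(k,l)}=H_{kl}\mathbf 1_{\{j=k,\,i\ne l\}}$ be its non-backtracking matrix, with spectral radius $\rho(\mathsf B)$.
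\begin{enumerate}
\item[(a)] Suppose that the entries $H_{ij}$, $i\le j$, are independent and centred, with $\E H_{ij}^2\le1/n$ and $|H_{ij}|\le1/q$, where $1\le q\le n^{1/10}$. Then for $t\ge0$,
\[
\Prob[\rho(\mathsf B)\ge1+t]\le c\,n^{3-c'q\log(1+t)} .
\]
\item[(b)] If $|\lambda|>\max|H_{ij}|$, then $\lambda$ is an eigenvalue of $\mathsf B$ if and only if $L(\lambda)-H(\lambda)$ is singular. Here $L(\lambda)$ is diagonal, and
\[
H_{ij}(\lambda)=\frac{\lambda H_{ij}}{\lambda^2-H_{ij}^2},\qquad L_{ii}(\lambda)=1+\sum_k\frac{H_{ik}^2}{\lambda^2-H_{ik}^2}.
\]
\end{enumerate}
We follow the way these are combined in~\cite{BBK}, but restrict to light vertices at the end.

Let $H_{uv}=g_{uv}/\sqrt d$ if $uv$ is an edge with $|g_{uv}|\le d^{1/4}$, and $H_{uv}=0$ otherwise. The law of $g$ is symmetric, so (a) applies with $q=1/\gamma$. With probability $1-o(1)$, we get $\rho(\mathsf B)<\lambda_0:=1+c\gamma$, for a large enough $c$.

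By (b), $L(\lambda)-H(\lambda)$ is non-singular for all real $|\lambda|\ge\lambda_0$. It tends to $I$ as $|\lambda|\to\infty$, so it is positive definite in this range. Taking $\lambda=\pm\lambda_0$ gives $\pm H(\lambda_0)\preceq L(\lambda_0)$.

For light $u$ we have $\sum_vH_{uv}^2\le1+\gamma$. Hence $L_{uu}(\lambda_0)\le2+O(\gamma)$, and
\[
\sum_v|\lambda_0H_{uv}(\lambda_0)-H_{uv}|=\sum_v\frac{|H_{uv}|^3}{\lambda_0^2-H_{uv}^2}=O(\gamma).
\]
Restricting to $S$, we obtain $\|H_S\|\le2+O(\gamma)$. No edge at a light vertex was truncated, so $J_S=\beta\sqrt d\,H_S$. Therefore $\|J_S\|\le(1-\varepsilon)/2+O(\gamma)\le\frac12-\delta$ for large $d$.
\hfill$\square$

\subsection{Covariance of tree blocks}

From now on we work on the events of Lemmas~\ref{lem:blocks} and~\ref{lem:norm}. An edge of $F$ is called \emph{inner} if it meets $U$, and \emph{outer} otherwise. Inner edges have both ends in $U\cup P$, and outer edges have both ends in $S$. Define a symmetric matrix $Q$ indexed by $S$ through
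\begin{equation}\label{eq:Q}
y^\top Qy=\|y_W\|^2+\tfrac12\|y_P\|^2-2\sum_{uv\text{ outer}}J_{uv}\,y_uy_v .
\end{equation}
It is block diagonal, and we write $Q_B$ for its part on $B\cap S$.

Every edge inside $S$ is either outer or contained in $W$. So the outer couplings and those in $K$ add up to $J_S$, and Lemma~\ref{lem:norm} controls them together:
\begin{equation}\label{eq:QK}
Q=K+\tfrac12I-J_S\succeq K+\delta I\succeq\delta I .
\end{equation}
This is what preserves the constant $1/4$. It remains to show that the covariance of $\sigma_S$ is essentially bounded by $Q^{-1}$.

\begin{lemma}\label{lem:forest}
Let $F'$ be a forest on a block $B$, made of edges of $F$. Let $\nu$ be an Ising measure on $B$ with the couplings of $J$ on $F'$ and arbitrary fields. Define $Q'$ as $Q_B$, keeping only the outer edges that belong to $F'$. If $Q'$ is positive definite, then
\[
\Cov_\nu(\sigma_{B\cap S})\preceq e^\gamma(Q')^{-1}.
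\]
\end{lemma}

\paragraph{\it Proof.}
Root each tree of $F'$, and write $v'$ for the parent of $v$.

\paragraph{\it Step 1. The inverse covariance.}
Given the spins that are not descendants of $v$, the mean of $\sigma_v$ is
\[
\tanh(\tilde h_v+J_{vv'}\sigma_{v'})=a_v+b_v\sigma_{v'},\qquad
b_v=\tfrac12\big[\tanh(\tilde h_v+J_{vv'})-\tanh(\tilde h_v-J_{vv'})\big],
\]
where $\tilde h_v$ is the cavity field from the subtree of $v$. Note that $|b_v|\le\theta_{vv'}$. For a root, set $a_v=\E\sigma_v$ and $b_v=0$.

The variables $\xi_v=\sigma_v-a_v-b_v\sigma_{v'}$ are martingale differences when parents are listed before children. They are thus uncorrelated, with variances $D_v\in(0,1]$. Inverting the linear relation between $\xi$ and $\sigma$ gives, for $y\in\R^B$,
\begin{equation}\label{eq:precision}
y^\top\Cov_\nu(\sigma)^{-1}y=\sum_{v\in B}\frac{(y_v-b_vy_{v'})^2}{D_v}.
\end{equation}

\paragraph{\it Step 2. Outer edges.}
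Suppose that $vv'$ is outer, so that $|J_{vv'}|\le\gamma/4$. Then $b_v=J_{vv'}f_v$, where $f_v\in(0,1]$ is the average of $\cosh^{-2}$ over the interval with endpoints $\tilde h_v\pm J_{vv'}$. The variance $D_v$ is a mixture of the values of $\cosh^{-2}$ at these endpoints. Since $\log\cosh^{-2}$ is $2$-Lipschitz, $D_v\le e^\gamma f_v$. Consequently,
\[
e^\gamma\,\frac{(y_v-b_vy_{v'})^2}{D_v}\ge\frac{y_v^2}{f_v}-2J_{vv'}y_vy_{v'}\ge y_v^2-2J_{vv'}y_vy_{v'} .
\]
For the other terms of~\eqref{eq:precision} we use $D_v\le1$. Define a matrix $R$ by $R_{vv'}=b_v$ when $vv'$ is inner, with all other entries zero, and let $\psi=(I-R)y$. We have shown that
\begin{equation}\label{eq:lower}
e^\gamma\,y^\top\Cov_\nu(\sigma)^{-1}y\ge\|\psi\|^2-2\sum_{uv\in F'\text{ outer}}J_{uv}y_uy_v .
\end{equation}

\paragraph{\it Step 3. Inner edges.}
No inner edge meets $W$, so $\psi_W=y_W$. Moreover $y=\sum_{j\ge0}R^j\psi$.

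For $v\in P$, the entry $(R^j\psi)_v$ vanishes unless $v$ is joined to its $j$-th ancestor $w$ by inner edges. In that case $w\in U\cup P$, and the entry is $\psi_w$ times the product of the coefficients $b$ along this path. Grouping the vertices $v$ by ancestor and applying Lemma~\ref{lem:paths},
\[
\|(R^j\psi)_P\|^2\le r^{2j}\|\psi_{U\cup P}\|^2 .
\]
Summing over $j$ gives $\|y_P\|\le\|\psi_{U\cup P}\|/(1-r)$. Since $(1-r)^2>1/2$, we get
\[
\|\psi\|^2\ge\|y_W\|^2+\tfrac12\|y_P\|^2 .
\]
So the right side of~\eqref{eq:lower} is at least $y_S^\top Q'y_S$. Minimizing the left side over $y_U$ produces the inverse of $\Cov_\nu(\sigma_{B\cap S})$, and the lemma follows.
\hfill$\square$

\subsection{Covariance of uni-cyclic blocks}

\begin{lemma}\label{lem:cov}
For every block $B$, every $h$ and every $x\in\R^W$,
\[
\Cov_{\nu_x}(\sigma_{B\cap S})\preceq Q_B^{-1}+c\,\gamma\delta^{-2}I .
\]
\end{lemma}

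\paragraph{\it Proof.}
Recall from~\eqref{eq:QK} that $Q_B\succeq\delta I$. If $B$ is a tree, the claim follows from Lemma~\ref{lem:forest}. Otherwise we distinguish two cases.

\paragraph{\it Case 1. All vertices of the cycle are light.}
Delete one edge $e$ of the cycle, and let $\nu'$ be the resulting measure on $B$, with the same fields. The density of the original measure with respect to $\nu'$ is at most $e^{2|J_e|}\le e^{\gamma/2}$. Hence, for every function $f$ of $\sigma_B$,
\[
\Var_{\nu_x}f\le\E_{\nu_x}(f-\E_{\nu'}f)^2\le e^{\gamma/2}\Var_{\nu'}f .
\]
Also $\|Q'-Q_B\|\le\gamma/4\le\delta/2$. Lemma~\ref{lem:forest} bounds the covariance by $e^{3\gamma/2}(Q')^{-1}$, which is at most $Q_B^{-1}+c\gamma\delta^{-2}I$.

\paragraph{\it Case 2. The cycle contains a heavy vertex $w$.}
Given $\sigma_w$, the other spins of $B$ form an Ising model on a forest. Only inner edges have been removed, so Lemma~\ref{lem:forest} applies with $Q'=Q_B$. The law of total covariance gives
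\[
\Cov_{\nu_x}(\sigma_{B\cap S})\preceq e^\gamma Q_B^{-1}+\chi\chi^\top,\qquad
\chi_u=\tfrac12\big(\E[\sigma_u\mid\sigma_w=+1]-\E[\sigma_u\mid\sigma_w=-1]\big),
\]
where $u$ ranges over $B\cap S$.

To bound $\chi$, replace $w$ by one pinned copy for each of its edges, and flip these copies one at a time. Root the tree at the copy being flipped. The recursion in Step 1 of Lemma~\ref{lem:forest} shows that the mean of $\sigma_u$ changes by at most $2\prod_{e\in\Gamma}\theta_e$, where $\Gamma$ is the path from this copy to $u$. Each $u$ is connected to at most two copies. Since $\omega(w)\ge6\log d$, Lemma~\ref{lem:paths} yields
\[
\|\chi\|^2\le2\sum_{j\ge6\log d}r^{2j}\le\gamma ,
\]
and the claim follows.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

We check that~\eqref{eq:K} defines a $(\delta/2)$-splitting for every $h$.

Since $J_W$ is a principal submatrix of $J_S$, Lemma~\ref{lem:norm} places the spectrum of $K$ in $[\delta,1-\delta]$. By Lemma~\ref{lem:blocks}, each block has at most one cycle.

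By~\eqref{eq:QK}, $Q^{-1}\preceq(K+\delta I)^{-1}$ as matrices indexed by $S$. We restrict this inequality to $W$ and use Lemma~\ref{lem:cov}. For $\lambda\in[\delta,1-\delta]$ we have $1/(\lambda+\delta)\le1/\lambda-\delta$, so
\[
C(x)\preceq(K+\delta I)^{-1}+c\gamma\delta^{-2}I\preceq K^{-1}-(\delta-c\gamma\delta^{-2})I\preceq K^{-1}-\tfrac\delta2I
\]
once $d\ge d_0(\varepsilon)$.

Theorem~\ref{thm:general} therefore applies, with $m=O(n)$ and $\sum_B|B|^7\le n\log n$. The expected running time is $O(n\log^4n)$.
\hfill$\square$

\section{Conclusion}

Bounding chains for spin glasses are not confined to the tree-uniqueness regime. With a Euclidean envelope and a coupling of continuous fields, CFTP runs in near-linear time for $\beta$ of order $1/\sqrt d$ on sparse random graphs, and for $\beta$ of order one in the SK model.

Some limitations remain. The degree must be large, and the constants have not been optimized for practical use. The coalescence test relies on the norm bound of Lemma~\ref{lem:norm}, which holds with high probability but is not checked by the algorithm. Exactness is guaranteed on the instances where this bound holds, and it can be verified separately in polynomial time.

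Finally, our range stops a factor four below the reconstruction threshold. The proof bounds $C(x)$ for the worst field $x$, whereas typical fields give smaller variances. A bounding chain that uses the position of its centre to exploit this could reach lower temperatures.

\appendix
\section{Computation time of the updates}\label{app:cost}

We prove facts (i) and (ii) from the proof of Theorem~\ref{thm:general}.

\paragraph{\it Matrix functions.}
We need to apply $K^{1/2}$, $M$ and $M^{1/2}$ to vectors. The functions $\sqrt\lambda$, $\lambda/(\lambda+\eta)$ and $\sqrt{\lambda/(\lambda+\eta)}$ are analytic and bounded by $2$ on the disc $|\lambda-1|<1$. Their Taylor coefficients at $1$ are therefore bounded by $2$.

Since $\|K-I\|\le1-\delta$, truncating the series at degree $p$ causes an error of at most $2(1-\delta)^p/\delta$ in operator norm. The coefficients are computed in $O(p^2)$ operations, and the polynomial is applied to a vector in $O(p(m+n))$ operations.

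\paragraph{\it One run of the bounding chain.}
Suppose that the map is regular. Every increment is then at most $1$ in absolute value, and $\|M\|\le1$. All vectors that occur have norm polynomial in $n$, so $p=O(\log n)$ gives accuracy $\epsilon_0/2$ in~\eqref{eq:linear}, and likewise for $\hat x_0$.

Equation~\eqref{eq:quantile} is solved by bisection on $[\sqrt sZ-s,\sqrt sZ+s]$. Consider a block of size $k$. By Step 1 of Lemma~\ref{lem:contr}, each exact update is $(1+2s_Bk)$-Lipschitz, and a step contains at most $N_Bk$ updates of this block. An error $\epsilon'$ in each update thus leads to a total error of at most $N_Bk\,e^{2\eta k^2}\epsilon'$. To make this smaller than $\epsilon_0/(2n)$, it suffices to use $O(k^2+\log n)$ bisections per update.

Each update also needs one marginal, at cost $O(k)$. The block therefore costs
\[
O\big(N_Bk\,(k^2+\log n)\big)=O(k^7\log^2n)
\]
per step. There are $T=O(\log n)$ steps, and the final test costs $O(\sum_B|B|^2)$. This proves (i).

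\paragraph{\it Exact evaluation of a map.}
Fix $\sigma$, and let $Z_*$ be one plus the largest absolute value of the Gaussians used by $\Psi$. By~\eqref{eq:deriv}, every single-site update is Lipschitz with constant at most $1+ne^{2Z_*+3}$. The linear part of each step is $1$-Lipschitz. There are at most $n^6$ of these operations, so any error is amplified by a factor of at most $\exp(n^7Z_*)$.

For $j=1,2,\dots$, follow the trajectory of $\sigma$, computing each operation with accuracy $2^{-j}\exp(-2n^7Z_*)$. The result is within $2^{-j}$ of $x_T$. Apply the test~\eqref{eq:test} to the ball of radius $2^{-j}$ around it, and stop at the first success. The rounded configuration is then exactly $\Psi(\sigma)$.

By the estimates above, attempt $j$ costs at most a polynomial in $n$, $j$ and $Z_*$, whose degree is an absolute constant. By~\eqref{eq:testfail}, given the Gaussians, the procedure goes beyond attempt $j$ with probability at most $2n^{3/2}2^{-j}$. Each fixed moment of $Z_*$ is at most polylogarithmic in $n$. The procedure therefore stops almost surely, and its running time has second moment at most $n^{c_1}$ for an absolute constant $c_1$ and all $n\ge n_0(\delta,a)$. This proves (ii).

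\end{document}
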